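# A short proof that the new eigenvalues of a random lift are $O(\sqrt d)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Addario-Berry and Griffiths proved that, for large $n$, the new eigenvalues of a random $n$-lift of any $d$-regular graph have modulus at most $430656\sqrt d$ with probability at least $1-n^{-2\sqrt d}$. We give a self-contained proof of about two pages. It yields the bound $9\sqrt d$ with probability at least $1-n^{-2d}$. The key step is a coupling that puts independent random signs on the edges at the cost of a factor $2$. The same argument gives their second theorem, that large new eigenvalues come from small subgraphs, with the constant $14$ in place of $1189248$.

## 1. Introduction

Let $H$ be a fixed simple graph with $h$ vertices and maximum degree $d\ge1$. A *random $n$-lift* $G$ of $H$ is obtained by replacing each vertex by a *fibre* of $n$ vertices, and each edge by an independent uniformly random perfect matching between the two corresponding fibres.

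The adjacency matrix of $G$ preserves the space of vectors that sum to zero on every fibre. Its eigenvalues on this space are the *new eigenvalues*, and $\lambda^*(G)$ denotes their largest modulus. We write $\lambda(F)$ for the largest eigenvalue of a graph $F$ and $\|\cdot\|$ for the operator norm. Asymptotic notation in the proofs refers to $n\to\infty$ with $H$ fixed.

The main theorem of Addario-Berry and Griffiths [1] is the following.

> If $H$ is $d$-regular and $n$ is sufficiently large, then $\lambda^*(G)\le 430656\sqrt d$ with probability at least $1-n^{-2\sqrt d}$.

We prove a stronger statement. As was also noted in [1], regularity is not needed.

**Theorem 1.** *For every fixed integer $t\ge1$ and every fixed $\varepsilon>0$,*
$$\mathbf P\big(\lambda^*(G)>4\sqrt d+\sqrt{8t}+\varepsilon\big)\le n^{-t+o(1)} .$$
*In particular, for all sufficiently large $n$, we have $\lambda^*(G)\le 9\sqrt d$ with probability at least $1-n^{-2d}$.*

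A short addition gives the second theorem of [1], where the constant is $1189248$.

**Theorem 2.** *For all sufficiently large $n$, with probability at least $1-n^{-hd}$, the lift $G$ has an induced subgraph $G'$ on at most $hd$ vertices with $\lambda^*(G)\le14\,\lambda(G')$.*

### Previous results

In this discussion $H$ is $d$-regular with $d\ge 3$. Friedman [9] proved that $\lambda^*(G)=O(d^{3/4})$ with probability tending to one, and Linial and Puder [13] improved this to $O(d^{2/3})$. Lubetzky, Sudakov and Vu [14] obtained $O(\max(\lambda_2,\sqrt d)\log d)$, where $\lambda_2$ bounds the moduli of the nontrivial eigenvalues of $H$.

The proof in [1] follows the approach of Kahn and Szemerédi [10]. It rounds test vectors to dyadic values, classifies patterns of edge counts, and prunes these patterns separately in two deviation regimes.

Better constants have since been obtained.

- Puder [18] proved the bound $2\sqrt{d-1}+0.84$, using results of Puder and Parzanchevski on word maps.
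- Friedman and Kohler [11] proved the sharp bound $2\sqrt{d-1}+\varepsilon$ with failure probability $O(1/n)$. They also found the exact exponent of this probability when $H$ is Ramanujan.
- Bordenave [4] gave a shorter proof of the sharp bound, and Bordenave and Collins [5] treated arbitrary base graphs. Both papers estimate high traces of centred non-backtracking matrices along tangle-free paths.
- The simplest route to the sharp bound known to us is the polynomial method of Chen, Garza-Vargas, Tropp and van Handel [7]. It uses the rationality of expected traces, the Markov brothers' inequality, Chebyshev expansions, and a bound on the support of a Schwartz distribution. For general lifts it gives failure probability $O(1/n)$. The finer tail bounds in [7] are for a one-vertex base graph and rely on [18].

There are also short proofs of weaker statements. Matrix concentration [2, 17] gives bounds that grow like $\sqrt{\log n}$. For the configuration model, Mohanty and Rajaraman [16] use Jensen's formula to obtain $C(\delta)\sqrt d$ with probability $1-\delta$.

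### What is new

Our contribution is the proof, which has three steps.

1. Up to a factor $2$, we may replace $\lambda^*(G)$ by the norm of a random lift with independent random signs on its edges.
2. The short cycles of a random lift can be destroyed by deleting a subgraph whose components have at most $t$ edges.
3. A randomly signed graph without short cycles has norm at most about $2\sqrt d$.

The proof uses no outside result beyond Jensen's and Markov's inequalities. It needs no nets, discrepancy estimates, non-backtracking matrices, expansions in $1/n$ or approximation theory. It does not give the sharp constant of [4, 7, 11].

Step 1 is the main simplification, and to our knowledge it is new. The trace proofs above must show that the contribution of the old eigenvalues cancels to high precision. After Step 1 there are no old eigenvalues to cancel.

The other ideas have precedents. Symmetrization through Jensen's inequality is classical for sums of independent variables. Random signings were studied by Bilu and Linial [3], and it was observed in [8, 15] that signed models are easier than unsigned ones. Step 3 is an easy relative of the theorem of Mohanty, O'Donnell and Paredes [15] on signings of locally bicycle-free graphs. We prove it by a direct count, which uses the principle of Füredi and Komlós [12] that at most half of the steps can be fresh. Step 2 uses the edge-exposure argument of Broder and Shamir [6].

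## 2. Three lemmas

A *random signing* of a graph is the symmetric matrix obtained from its adjacency matrix by giving each edge an independent uniform sign $\pm1$.

### Introducing signs

Orient the edges of $H$ arbitrarily. Given an $n\times n$ matrix $X_e$ for each edge $e=(i,j)$, let $A(X_e)$ be the symmetric $hn\times hn$ block matrix that has $X_e$ in block $(i,j)$ and $X_e^{\mathsf T}$ in block $(j,i)$ for every $e$, and zeros elsewhere.

The adjacency matrix of $G$ is $A(P_e)$, where the $P_e$ are independent uniform permutation matrices. Let $\Pi$ be the orthogonal projection of $\mathbb R^n$ onto the vectors with sum zero. Since $\Pi$ commutes with permutation matrices,
$$\lambda^*(G)=\|A(P_e\Pi)\| .$$

**Lemma 3.** *For $n\ge2$, we can couple $G$ with a random $n$-lift $\tilde G$ of $H$ and a random signing $B$ of $\tilde G$ so that*
$$\lambda^*(G)\le 2\,\mathbf E\big[\,\|B\|\;\big|\;G\,\big].$$

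*Proof.* Choose a uniformly random subset $S\subseteq\{1,\dots,n\}$. Let $D$ be the diagonal matrix with entries $-1$ on $S$ and $+1$ elsewhere, so that its diagonal entries are independent uniform signs. Let $R$ be the matrix of the permutation that fixes every point outside $S$ and acts on $S$ as a uniformly random single cycle. If $|S|\le 1$, then $R=I$.

By symmetry, $\mathbf E[RD]$ is constant on the diagonal and constant off it. Column $x$ of $RD$ sums to $D_{xx}$, which has mean zero. Hence $\mathbf E[RD]=c\,\Pi$ for some number $c$. Since $\operatorname{tr}(RD)=n-|S|-\mathbf 1_{\{|S|=1\}}$, taking traces gives
$$c\,(n-1)=\frac n2-\frac{n}{2^n}\ge\frac{n-1}2 .$$
Thus $c\ge1/2$.

Take independent copies $(R_e,D_e)$ of $(R,D)$, independent of $G$, and put
$$B=A(P_eR_eD_e).$$
Conditionally on all the pairs $(R_e,D_e)$, the matrices $P_eR_e$ are independent uniform permutation matrices. They therefore define a random $n$-lift $\tilde G$ that is independent of the $D_e$, and $B$ is a random signing of $\tilde G$. Finally, $\mathbf E[B\mid G]=c\,A(P_e\Pi)$, so the claim follows from Jensen's inequality. ∎

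### Removing short cycles

**Lemma 4.** *Fix an integer $t\ge1$, and let $\ell=o(\log n)$ be a positive integer. With probability at least $1-n^{-t+o(1)}$, the edges of a random $n$-lift can be partitioned into a graph $\Gamma$ with no cycle of length at most $2\ell$ and a graph $F$ whose components each have at most $t$ edges.*

*Proof.* Put $r=\ell+t+1$ and $M=(d+1)^{r+1}=n^{o(1)}$. For a vertex $v$ of the lift, let $K_v$ be the connected graph formed by the edges with an end within distance $r$ of $v$. It has at most $M$ vertices and at most $M$ edges.

Reveal the edges of $K_v$ one at a time, breadth first from $v$. Each step reveals the previously unknown partner, in one of the matchings, of a vertex already seen. Given the past, this partner is uniform among at least $n-M$ vertices. So it has been seen before with probability at most $M/(n-M)$. The probability that, for some $v$, this happens at least $t+1$ times is at most
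$$hn\cdot M^{t+1}\Big(\frac M{n-M}\Big)^{t+1}=n^{-t+o(1)} .$$
Outside this event, every $K_v$ consists of a spanning tree and at most $t$ further edges. Assume that this holds.

Let $\Gamma$ be a maximal spanning subgraph of the lift with no cycle of length at most $2\ell$, and let $F$ consist of the remaining edges. By maximality, each edge of $F$ lies on a cycle of length at most $2\ell$ whose other edges are all in $\Gamma$.

Suppose that $F$ has a connected subgraph with $t+1$ edges, and let $v$ be one of its vertices. The $t+1$ corresponding cycles lie within distance $r$ of $v$, and hence in $K_v$. So $K_v$ stays connected when these $t+1$ edges are deleted, which is a contradiction. ∎

### Signing a graph without short cycles

**Lemma 5.** *Let $\ell,s$ be positive integers and let $k=\ell s$. Suppose that $\Gamma$ has $N$ vertices, maximum degree at most $d$, and no cycle of length at most $2\ell$. Then a random signing $B_\Gamma$ of $\Gamma$ satisfies*
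$$\mathbf E\operatorname{tr}B_\Gamma^{\,k}\le N\big((\ell+1)k\big)^s\,(2\sqrt d)^k .$$

*Proof.* The left side counts the closed walks of length $k$ that use every edge an even number of times. Call these walks *even*. The hypothesis on cycles implies:

$(*)$ Any two vertices of $\Gamma$ are joined by at most one path of length at most $\ell$.

Cut an even walk, starting at $v_0$, into $s$ consecutive pieces of length $\ell$. The $i$th piece traces out a tree $T_i$. Let $\gamma_i$ be the path in $T_i$ from the start $v_{i-1}$ of this piece to its end $v_i$. Let $m_i$ be the length of $\gamma_i$, and put $m=\sum m_i$. The $i$th piece uses an edge an odd number of times exactly when that edge is on $\gamma_i$. Hence every edge lies on an even number of the paths $\gamma_i$.

*Counting walks with given paths.* Each step of the $i$th piece moves either towards $v_i$ or away from $v_i$ in $T_i$. Exactly $(\ell-m_i)/2$ steps move away, and each of them has at most $d$ choices. By $(*)$, a step towards $v_i$ is determined by $v_i$ and the current vertex. There are at most $2^k$ ways to decide which steps of the walk move away. So the paths $\gamma_1,\dots,\gamma_s$ arise from at most
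$$2^k d^{(k-m)/2}\tag{1}$$
walks.

*Counting the paths.* Let $U_i$ consist of $v_0$ and the vertices of $\gamma_1,\dots,\gamma_{i-1}$. Then $v_{i-1}\in U_i$ and $|U_i|\le k$. Let $u_i$ be the last vertex of $\gamma_i$ that lies in $U_i$, and call the part of $\gamma_i$ from $u_i$ onwards its *tail*. Let $b_i\in\{0,\dots,\ell\}$ be the length of the tail, and put $b=\sum b_i$.

An edge of a tail lies on no earlier path, so the tails together contain $b$ distinct edges. Each of these edges lies on at least two of the paths. Therefore
$$m\ge2b .\tag{2}$$

Now fix $v_0$ and $b_1,\dots,b_s$, which can be done in at most $N(\ell+1)^s$ ways. Given the earlier paths, there are at most $k$ choices for $u_i$. By $(*)$, this choice determines $\gamma_i$ as far as $u_i$. There are then at most $d^{b_i}$ choices for the tail. This gives at most $k^sd^{\,b}$ sequences of paths. By (1) and (2), each sequence arises from at most $2^kd^{\,k/2-b}$ even walks. Multiplying these three counts proves the lemma. ∎

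## 3. Proof of Theorem 1

For a graph $K$, let $\Lambda_t(K)$ be the maximum of $\lambda(K')$ over the subgraphs $K'$ of $K$ with at most $t$ edges. The squares of the eigenvalues of a simple graph sum to twice its number of edges, so
$$\Lambda_t(K)\le\sqrt{2t}.\tag{3}$$

Take $\tilde G$ and $B$ from Lemma 3, and set
$$\delta=\varepsilon/3,\qquad \ell=2\big\lceil\sqrt{\log n}\,\big\rceil,\qquad s=\ell^2,\qquad k=\ell^3 .$$
Then $\ell=o(\log n)$, the number $k$ is even, $k/\log n\to\infty$, and $hn((\ell+1)k)^s=e^{o(k)}$.

Condition on a value of $\tilde G$ that has a partition as in Lemma 4. Fix such a partition before looking at the signs, and write $B=B_\Gamma+B_F$ accordingly. Removing the signs cannot decrease the norm, so $\|B_F\|\le\lambda(F)\le\Lambda_t(\tilde G)$. Since $\|B_\Gamma\|^k\le\operatorname{tr}B_\Gamma^k$, Lemma 5 and Markov's inequality give
$$\mathbf P\big(\|B_\Gamma\|>2\sqrt d+\delta\;\big|\;\tilde G\big)\le e^{o(k)}\Big(\frac{2\sqrt d}{2\sqrt d+\delta}\Big)^k\le n^{-t}$$
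for large $n$. Together with Lemma 4, this shows that the event
$$\mathcal E=\big\{\|B\|>2\sqrt d+\delta+\Lambda_t(\tilde G)\big\}$$
has probability at most $n^{-t+o(1)}$.

We always have $\|B\|\le d$, so Lemma 3 gives
$$\lambda^*(G)\le4\sqrt d+2\delta+2\,\mathbf E[\Lambda_t(\tilde G)\mid G]+2d\,\mathbf P(\mathcal E\mid G).$$
By Markov's inequality, the last term exceeds $\delta$ with probability at most $2d\,\mathbf P(\mathcal E)/\delta$. Hence, with probability at least $1-n^{-t+o(1)}$,
$$\lambda^*(G)\le4\sqrt d+2\,\mathbf E[\Lambda_t(\tilde G)\mid G]+\varepsilon .\tag{4}$$

The first assertion follows from (3) and (4). For the second, take $t=3d$ and $\varepsilon=0.1$, and note that $4+\sqrt{24}<8.9$. ∎

Since $n^{-2d}\le n^{-2\sqrt d}$, this completes the proof of the main theorem of [1].

## 4. Proof of Theorem 2

We bound the expectation in (4) in terms of $G$. We claim that, for fixed $t$ and uniformly in $G$,
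$$\mathbf E[\Lambda_t(\tilde G)\mid G]\le\Lambda_t(G)+2\sqrt d+o(1).\tag{5}$$

In the coupling of Lemma 3, every positive edge of $\tilde G$ is an edge of $G$. Let $G^-$ be the graph of negative edges. The triangle inequality gives $\Lambda_t(\tilde G)\le\Lambda_t(G)+\Lambda_t(G^-)$. In view of (3), it suffices to show that $\Lambda_t(G^-)\le2\sqrt d$ with conditional probability $1-o(1)$.

Condition on $G$ and on the sets $S_e$ used in the coupling. These sets are independent of $G$, and with probability $1-o(1)$ they all have size at least $n/3$. Assume that they do.

Prescribing an edge of $G^-$ prescribes one value of one of the independent random cycles. A uniform cycle on $m$ points takes $j<m$ prescribed values with probability at most $(m-j-1)!/(m-1)!$. So any $j\le t$ prescribed edges all lie in $G^-$ with probability $O(n^{-j})$. There are only $O(n^{j-1})$ sets of $j$ possible edges that span fewer than $j$ vertices. Hence, with probability $1-O(1/n)$, every set of $j\le t$ edges of $G^-$ spans at least $j$ vertices.

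In that case, consider a subgraph of $G^-$ with at most $t$ edges. Each of its components has at most one cycle, so it can be oriented with all out-degrees at most $1$. Its adjacency matrix is then $Q+Q^{\mathsf T}$, where $Q$ is a zero-one matrix with at most one $1$ in each row and at most $d$ in each column. The matrix $Q^{\mathsf T}Q$ is diagonal with entries at most $d$, so $\|Q+Q^{\mathsf T}\|\le2\sqrt d$. This proves (5).

Take $t=hd+1$ and $\varepsilon=1/2$ in (4) and (5). For large $n$, with probability at least $1-n^{-hd}$,
$$\lambda^*(G)\le8\sqrt d+2\Lambda_t(G)+1 .$$

Let $\mu$ be the maximum of $\lambda(G')$ over the induced subgraphs $G'$ of $G$ on at most $hd$ vertices. Since $G$ contains a star on $d+1\le hd$ vertices, we have $\mu\ge\sqrt d\ge1$.

A subgraph with at most $t$ edges splits into one with at most two edges and one with at most $hd-1$ edges. The components of the latter have at most $hd$ vertices. Thus $\Lambda_t(G)\le\sqrt2+\mu$, and
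$$\lambda^*(G)\le10\mu+2\sqrt2+1\le14\mu .\qquad∎$$

## 5. Remarks

**The exponent has the right order.** Let $H=K_{d+1}$ with $d\ge100$, and put $q=\lfloor9\sqrt d\rfloor+2$. Any $q$ given vertices in distinct fibres form a clique with probability $n^{-\binom q2}\ge n^{-43d}$. When they do, testing $A(P_e\Pi)$ on the indicator vector of the clique gives $\lambda^*(G)\ge(q-1)(1-1/n)$, which exceeds $9\sqrt d$ for large $n$. So the exponent $2d$ in Theorem 1 is optimal up to a constant factor.

**Loops and multiple edges.** The proof of Theorem 1 also applies when $H$ is a multigraph. Add the contributions of the different edges in $A(X_e)$, count a loop twice in the degree, and regard loops and parallel pairs as cycles of lengths $1$ and $2$. Then $\Gamma$ is still simple, and the only change is that (3) becomes $\Lambda_t\le2t$. Taking $t=\lfloor2\sqrt d\rfloor+1$ gives $\lambda^*(G)\le17\sqrt d$ with probability at least $1-n^{-2\sqrt d}$ for large $n$. This covers the permutation model of random regular graphs.

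## References

1. L. Addario-Berry and S. Griffiths, *The spectrum of random lifts*, arXiv:1012.4097.
2. A. S. Bandeira and Y. Ding, *The spectral norm of random lifts of matrices*, arXiv:2006.06505.
3. Y. Bilu and N. Linial, *Lifts, discrepancy and nearly optimal spectral gap*, Combinatorica 26 (2006).
4. C. Bordenave, *A new proof of Friedman's second eigenvalue theorem and its extension to random lifts*, Ann. Sci. Éc. Norm. Supér. 53 (2020); arXiv:1502.04482.
5. C. Bordenave and B. Collins, *Eigenvalues of random lifts and polynomials of random permutation matrices*, Ann. of Math. 190 (2019); arXiv:1801.00876.
6. A. Broder and E. Shamir, *On the second eigenvalue of random regular graphs*, FOCS 1987.
7. C.-F. Chen, J. Garza-Vargas, J. A. Tropp and R. van Handel, *A new approach to strong convergence*, Ann. of Math. 203 (2026); arXiv:2405.16026.
8. Y. Deshpande, A. Montanari, R. O'Donnell, T. Schramm and S. Sen, *The threshold for SDP-refutation of random regular NAE-3SAT*, arXiv:1804.05230.
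9. J. Friedman, *Relative expanders or weakly relatively Ramanujan graphs*, Duke Math. J. 118 (2003).
10. J. Friedman, J. Kahn and E. Szemerédi, *On the second eigenvalue in random regular graphs*, STOC 1989.
11. J. Friedman and D. Kohler, *On the relativized Alon second eigenvalue conjecture I: Main theorems, examples, and outline of proof*, arXiv:1911.05688, and Parts II–VI.
12. Z. Füredi and J. Komlós, *The eigenvalues of random symmetric matrices*, Combinatorica 1 (1981).
13. N. Linial and D. Puder, *Word maps and spectra of random graph lifts*, Random Structures Algorithms 37 (2010); arXiv:0806.1993.
14. E. Lubetzky, B. Sudakov and V. Vu, *Spectra of lifted Ramanujan graphs*, Adv. Math. 227 (2011); arXiv:0911.4148.
15. S. Mohanty, R. O'Donnell and P. Paredes, *Explicit near-Ramanujan graphs of every degree*, STOC 2020; arXiv:1909.06988.
16. S. Mohanty and A. Rajaraman, *Eigenvalue bounds for random matrices via zerofreeness*, arXiv:2509.25471.
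17. R. I. Oliveira, *The spectrum of random $k$-lifts of large graphs (with possibly large $k$)*, arXiv:0911.4741.
18. D. Puder, *Expansion of random graphs: new proofs, new results*, Invent. Math. 201 (2015); arXiv:1212.5216.
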